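\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{block}[equation]{}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On the smoothings of topologically equivalent\\ real plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A singular point of a real plane curve can be smoothed in finitely many topologically different ways. Viro asked whether the list of these smoothings depends only on the topological type of the singularity. We show that it does not.

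The germs $y^3+ax^6y+bx^9$ with $4a^3+27b^2>0$ are all equivalent under homeomorphisms of $\C^2$ that commute with conjugation. We prove that such a germ has a smoothing with four ovals on one side of the real arc and three on the other if and only if $a\le 0$. For three real branches with contact of any odd order $k\ge3$, we find a restriction modulo $8$ on maximal smoothings which holds for some values of the modulus and fails for others. In every dimension at least two, we deduce that the set of diffeomorphism types of real Milnor fibers can change within a $\mu$-constant family.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $f\in\R\{x,y\}$ define an isolated plane curve singularity, and let $B\subset\R^2$ be a Milnor disk for it. A small nonsingular real perturbation $g$ of $f$ cuts out a system of arcs and ovals
\[
  \{g=0\}\cap B\subset B,
\]
called a \emph{smoothing}, or \emph{dissipation}, of $f$. Smoothings are the local pieces in Viro's method for constructing real algebraic curves with prescribed topology \cite{Vi}. In order to use the method, one has to know which of them are available at a given singular point.

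Analytically equivalent germs have the same smoothings. Viro raised the question of whether this is still true for germs that are only topologically equivalent, by a homeomorphism of $(\C^2,0)$ commuting with conjugation \cite[\S3]{Vi}. The question is relevant as soon as the singularity has moduli. For the simplest singularities with moduli that are used in the construction of curves of low degree, the answer is positive. For instance, the smoothings of three real branches with ordinary tangency do not depend on the curvatures of the branches \cite[\S4]{Vi}. To our knowledge, the general question has remained open.

Earlier results on smoothings include Risler's local Harnack bound \cite{Ri}, and the example by Kharlamov, Orevkov and Shustin of a singularity for which this bound is not attained \cite{KOS}. Over the complex numbers, Pham \cite{Ph} discovered that the way in which a singularity splits can depend on its moduli: the germ $y^3+x^9$ deforms to a curve with singularities $E_6$ and $E_8$, while a general germ of the same topological type does not. His example concerns a special value of the moduli and a singular member of the deformation. By itself it does not exclude any nonsingular real member.

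Our \emph{first result} answers Viro's question in the negative. Consider the germs
\[
  y^3+ax^6y+bx^9,\qquad 4a^3+27b^2>0.
\]
They have Milnor number $16$, one real branch and two conjugate branches, and they are all topologically equivalent in the above sense. A smoothing consists of one arc and at most seven ovals. We prove in Theorem~\ref{thm:A} that a smoothing with four ovals on one side of the arc and three on the other exists precisely when $a\le0$. Thus $y^3+x^9$ has such a smoothing and $y^3+x^6y$ does not. Each behavior occurs on an open set of parameters.

Our \emph{second result}, Theorem~\ref{thm:B}, shows that imaginary branches are not needed if smoothings are compared relative to the boundary of $B$, as they are in gluing constructions. For three real branches $y=c_ix^k$ with $k\ge3$ odd, it gives a restriction modulo $8$ on the distribution of the ovals, whose validity depends on the ratio $(c_3-c_2)/(c_2-c_1)$.

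The curves that we study have degree three in $y$. Such curves have been investigated by means of dessins d'enfants by Orevkov \cite{Or}, by Degtyarev, Itenberg and Kharlamov \cite{DIK}, and by Degtyarev, Itenberg and Zvonilov \cite{DIZ}. In particular, \cite{DIK} describes the maximal trigonal curves as chains of plane cubics, and for polynomial curves the cyclic order of ovals in Corollary~\ref{cor:count} can be read from that description. We work directly with analytic perturbations and use the argument principle. A maximal smoothing is divided into two halves by its real part, and so one root of the cubic equation is single valued over the upper half-disk. This leads to local versions of Rokhlin's formula on complex orientations \cite{Ro} and of Fiedler's alternation rule \cite{Fi}. The new step is to show that a holomorphic function built from this root omits an explicit plane domain. The modulus of the singularity appears as a boundary value of the function, and this is how it enters the restrictions. For the existence statement we apply a simple case of Viro's gluing to Pham's curve.

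\subsubsection*{Outline of the paper}

In Section~\ref{s:prep} we put smoothings in a normal form and describe their real part through the projection to the $x$-axis. In Section~\ref{s:root} we construct the single valued root and use it to give a sign to each oval.

Section~\ref{s:loop} contains the main argument. There we introduce a holomorphic function $\zeta$ on the upper half-disk, compute the class of its boundary loop in a free group of rank two, and find the domain that it omits.

In Section~\ref{s:poly} we construct the smoothings that we need. The main theorems are proved in Section~\ref{s:main}, which ends with the consequence in higher dimensions.

\section{Preparation}\label{s:prep}

\subsection{The germs and their smoothings}

\begin{definition}
Let $f\in\R\{x,y\}$ be reduced. A \emph{smoothing} of $f$ is a real analytic family $F_t$ with $F_0=f$, such that the complex curve $F_t=0$ is nonsingular in a fixed Milnor ball for small $t>0$. Its \emph{type} is the homeomorphism type of the pair $(B,B\cap\{F_t=0\})$, where $B$ is the real part of the ball.
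\end{definition}

\begin{notation}
Throughout, $k\ge3$ is an odd integer and
\[
  f_{a,b}=y^3+ax^{2k}y+bx^{3k},\qquad a,b\in\R,\quad 4a^3+27b^2\ne0.
\]
The branches of $f_{a,b}$ are $y=c_ix^k$, where $c_1,c_2,c_3$ are the roots of $c^3+ac+b$. One branch is real if $4a^3+27b^2>0$, and all three are real otherwise.
\end{notation}

\begin{lemma}\label{lem:equiv}
Two curves $f_{a,b}=0$ for which $4a^3+27b^2$ has the same sign are related by a homeomorphism of $(\C^2,0)$ that commutes with conjugation.
\end{lemma}

\begin{proof}
There is a compactly supported homeomorphism $h$ of $\C$ which commutes with conjugation and takes the roots of one cubic to those of the other. Take $(x,y)\mapsto(x,x^kh(y/x^k))$, extended by the identity on $x=0$.
\end{proof}

\begin{block}\label{blk:normal}
Let $\Delta\subset\C$ be the closed unit disk. We apply to a smoothing of $f_{a,b}$ the Weierstrass preparation theorem, a translation in $y$, and a fixed dilation $(x,y)\mapsto(rx,r^ky)$. Its members then take the form
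\[
  g=y^3+p(x)\,y+q(x),
\]
where $p$ and $q$ are real holomorphic functions near $\Delta$ that tend uniformly to $ax^{2k}$ and $bx^{3k}$. The type can be read in a tall rectangle over $[-1,1]$. We always take $g$ as close to $f_{a,b}$ as needed.

By Rouch\'e's theorem, the discriminant $\delta=4p^3+27q^2$ has $6k$ zeros in $\Delta$. Adding small real constants to $p$ and $q$ does not change the type, so we assume that $p$ and $q$ have no common zero. Since the curve is nonsingular, all zeros of $\delta$ are then simple.
\end{block}

\subsection{Gaps and windows}

\begin{block}
Let $S$ be the circle obtained by identifying the endpoints of $[-1,1]$. Since $k$ is odd, the roots of $g$ over $-1$ are close to the negatives of the roots over $1$. We use this change of sign to continue roots through the gluing point. It joins the two ends of each real branch.

Over a real zero of $\delta$ the roots are $r,r,-2r$, with $q=2r^3\neq0$. So the double root is positive if the two upper roots meet, and negative if the two lower roots meet.
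\end{block}

\begin{definition}
The real zeros of $\delta$ cut $S$ into intervals. Those with $\delta>0$ are called \emph{gaps}, and those with $\delta<0$ are called \emph{windows}. The interval containing the gluing point is \emph{outer} and the others are \emph{inner}.

A window is an \emph{oval} if the same two roots meet at both of its ends, and a \emph{zigzag} otherwise. We say that $g$ is \emph{maximal} if it has $3k-2$ ovals, counting the outer one if there is one.
\end{definition}

\begin{block}
There is one real root over a gap and there are three over a window. So, when $\delta$ has real zeros, the glued real curve consists of one closed component over each oval and one further component, which runs around $S$. In the rectangle, the latter is an arc from the left side to the right side, provided that the outer interval is a gap or an oval. These are the only cases that we consider, and we call this arc the \emph{long arc}.

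An inner oval lies above the long arc if and only if its double roots are positive. We denote by $\alpha$ and $\beta$ the numbers of inner ovals above and below the long arc. Ovals are never nested. Hence, if $f_{a,b}$ has one real branch, the type of a smoothing amounts to the unordered pair $\{\alpha,\beta\}$.
\end{block}

\section{Construction of a holomorphic root}\label{s:root}

In this section and the next, $g$ is maximal. We set $\Delta^+=\Delta\cap\{\operatorname{Im}x\ge0\}$.

\subsection{The root over the upper half-disk}

\begin{lemma}\label{lem:root}
There is a continuous function $w$ on $\Delta^+$, holomorphic in the interior, which satisfies $g(x,w(x))=0$ and has the following properties.
\begin{enumerate}
\item It is not real at any point of a gap.
\item The function $u=3w^2+p$ vanishes exactly at the real zeros of $\delta$. At such a zero $x_0$, the value $w(x_0)$ is the double root, and $u=(\kappa+o(1))(x-x_0)^{1/2}$ with $\kappa\ne0$.
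\end{enumerate}
\end{lemma}

\begin{proof}
The curve $C=\{g=0\}\subset\Delta\times\C$ is a Milnor fiber, so it is connected. It has three boundary circles and Euler characteristic $3-6k$. Capping the circles with disks gives a closed surface of genus $3k-2$, to which conjugation extends radially. The fixed set is the glued real curve, which has $3k-1$ components. This number exceeds the genus, so the fixed set separates the surface. Hence the nonreal part of $C$ consists of two halves, exchanged by conjugation.

No real point of $C$ lies over $\Delta^+\setminus\R$. Each half therefore gives a branched covering of $\Delta^+\setminus\R$, and the two degrees add up to three. The two nonreal points over a point of a gap lie in different halves, so both degrees are positive. The covering of degree one is the graph of a function $w$, which extends continuously to $\Delta^+$. Its half contains one of the two nonreal points over each point of a gap. This gives (i).

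We have $u=(\partial g/\partial y)(x,w)$. Off the real axis, the graph of $w$ is open in the nonsingular curve $C$, so $u\ne0$. At real points with $\delta\ne0$ all roots are simple, so again $u\ne0$. If we approach a real zero $x_0$ of $\delta$ from the adjacent gap, (i) shows that $w(x_0)$ is the double root. The expansion of $u$ follows because $x_0$ is a simple zero.
\end{proof}

\begin{block}\label{blk:contour}
Remove from $\Delta^+$ a very small half-disk around each real zero of $\delta$, and let $\gamma$ be the counterclockwise boundary of what is left. By Lemma~\ref{lem:root}, when $\gamma$ passes such a zero, the limit direction of $u$ is multiplied by $-i$.

On the large semicircle, $w/x^k$ is uniformly close to one root $c$ of $c^3+ac+b$, and $u/x^{2k}$ is close to $3c^2+a\neq0$.
\end{block}

\subsection{The signs of the windows}

\begin{block}
On a gap, write $w=\xi+i\eta$ and $\tau=\xi/\eta$. The other two roots are $\bar w$ and $-2\xi$. Therefore
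\begin{equation}\label{eq:gap}
  w=i\eta\,(1-i\tau),\qquad u=-2\eta^2(1-3i\tau),\qquad p=\eta^2(1-3\tau^2).
\end{equation}
At an end of the gap, $\eta$ tends to zero and $\xi$ does not. So $\tau\to\pm\infty$, and $u/|u|\to\pm i$ with the same sign. If the outer interval is a gap, then $\tau(1)$ and $\tau(-1)$ are both close to $\tau_\infty=\operatorname{Re}c/\operatorname{Im}c$.
\end{block}

\begin{definition}
The \emph{sign} $\sigma(W)=\pm1$ of a window $W$ is the sign of the real function $u$ on it. Thus $W$ is \emph{negative} if $w$ is the middle root, and \emph{positive} otherwise.
\end{definition}

\begin{lemma}\label{lem:signs}
The following hold.
\begin{enumerate}
\item On the gap before a window $W$, the function $\tau$ ends at $\sigma(W)\cdot\infty$. On the gap after $W$, it starts at $-\sigma(W)\cdot\infty$.
\item There are $k$ positive windows, and all of them are ovals. Hence there are $2k-2$ negative ovals.
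\item If $O_1,O_2,\ldots$ are the inner ovals from left to right, then
\[
  \alpha-\beta=\pm\sum_i(-1)^i\sigma(O_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{blk:contour}, the limit direction of $u$ is $i\sigma(W)$ just before $W$ and $-i\sigma(W)$ just after it. This gives (i).

The root $w$ is one of the two roots that meet at each end of a window. If it is the largest or the smallest root, the window is therefore an oval. Next, $u$ has winding number zero along $\gamma$. Replace it by $u/x^{2k}$ on the large semicircle. The new loop has winding number $-k$ and is almost constant on that semicircle. It has negative real part over gaps and over negative windows. At each positive window it crosses the positive real axis once, clockwise. This proves (ii).

By (i), $\tau$ has opposite signs on the two sides of an inner window. The sign of $\xi$ is the same on both sides of an oval, and it changes across a zigzag. So the sign of $\eta$, which is constant between consecutive windows, changes exactly at the ovals. At the left end of $O_i$ we have $\operatorname{sign}\xi=\sigma(O_i)\operatorname{sign}\eta$. Adding these up gives (iii).
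\end{proof}

\section{Description of the boundary loop}\label{s:loop}

\subsection{A function on the half-disk}

\begin{block}\label{blk:zeta}
By Lemma~\ref{lem:root} we can choose a branch of $\sqrt u$ on $\Delta^+$. We define
\[
  \zeta=\frac{3w}{2\sqrt u}.
\]
This function is holomorphic in the interior of $\Delta^+$. It tends to infinity at each real zero of $\delta$. When $\gamma$ passes such a zero, the limit direction of $\zeta$ is multiplied by $e^{i\pi/4}$.

On a negative window, $\zeta$ is purely imaginary. On a positive window, let $d_1<d_2$ be the distances from $w$ to the other two roots. Then $u=d_1d_2$ and $3|w|=d_1+d_2$. So $\zeta$ is real, and
\begin{equation}\label{eq:positive}
  |\zeta|=\frac{d_1+d_2}{2\sqrt{d_1d_2}}>1.
\end{equation}
On a gap, \eqref{eq:gap} gives
\begin{equation}\label{eq:phi}
  \zeta=\eps\,\varphi(\tau),\qquad
  \varphi(\tau)=\frac{3}{2\sqrt2}\cdot\frac{1-i\tau}{\sqrt{1-3i\tau}},
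\end{equation}
with the principal square root and a constant $\eps=\pm1$. We call $\eps$ the \emph{label} of the gap.
\end{block}

\begin{lemma}\label{lem:phi}
The map $\varphi:\R\to\C$ is an immersion into the right half-plane, with the following properties.
\begin{enumerate}
\item As $\tau\to\pm\infty$, it tends to infinity in the direction $e^{\mp i\pi/4}$.
\item It meets the ray $[1,\infty)$ only at $\varphi(0)=3/(2\sqrt2)$, and crosses it upwards.
\item Its restriction to $|\tau|\le1/\sqrt3$ is a counterclockwise Jordan curve. The domain $\Omega$ bounded by this curve is disjoint from $\varphi(\R)$, and
\[
  \Omega\cap\R=\Bigl(\frac{\sqrt3}{2},\frac{3}{2\sqrt2}\Bigr)\ni1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\arg\varphi=\frac12\arctan3\tau-\arctan\tau$. This odd function has absolute value less than $\pi/4$. It is positive for $0<\tau<1/\sqrt3$, negative for $\tau>1/\sqrt3$, and tends to $-\pi/4$ at $+\infty$. Moreover $\varphi(\pm1/\sqrt3)=\sqrt3/2$.

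In the variable $z=1-3i\tau$ we have $\varphi^2=(z+2)^2/(8z)$. This rational function has its critical points at $z=\pm2$, and it identifies $z$ only with $4/z$. Both $z$ and $4/z$ have real part $1$ only if $z=1\pm i\sqrt3$. So $\varphi$ is an immersion, and its only double point is $\varphi(\pm1/\sqrt3)$. The two tails $|\tau|>1/\sqrt3$ are unbounded and miss the Jordan curve, so they lie outside it. All the statements follow.
\end{proof}

\subsection{The class of the loop}

\begin{block}\label{blk:E}
On the large semicircle, $\zeta$ is uniformly close to a value
\[
  \zeta_\infty=\frac{3c}{2\sqrt{3c^2+a}}.
\]
For a given germ there are finitely many possibilities for $\zeta_\infty$. None of them is $\pm1$, because $9c^2-4(3c^2+a)$ is the square of the difference of the other two roots.

Let $E$ be a closed disk around $\zeta_\infty$ which does not contain $\pm1$. Its radius depends only on the germ and can be as small as we wish. We take $g$ so close to $f_{a,b}$ that $\zeta$ maps the large semicircle well inside $E$. In the loop $\zeta\circ\gamma$, we replace the image of that semicircle by a short path in $E$ with the same endpoints. We take this path on $\eps\varphi(\R)$ if the outer interval is a gap of label $\eps$, and on $\R$ or $i\R$ if it is a window. Call the resulting loop $\ell$.

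Dividing both $w$ and $\sqrt u$ by $x^k$ does not change $\zeta$. So along $\ell$ the outer interval behaves like any other gap or window.
\end{block}

\begin{notation}
The $2k-2$ negative ovals divide $S$ into \emph{sectors} $A_1,\ldots,A_{2k-2}$, numbered in cyclic order. Let $m_j$ be the number of positive ovals in $A_j$, and $z_j$ the number of zigzags. Let $\lambda_+$ and $\lambda_-$ be the free generators of $\pi_1(\C\setminus\{\pm1\},0)$ that go counterclockwise around $1$ in the right half-plane and around $-1$ in the left half-plane.
\end{notation}

\begin{prop}\label{prop:word}
All gaps in a sector $A_j$ have the same label $\eps_j$, and $\eps_{j+1}=-\eps_j$. The loop $\ell$ is freely homotopic in $\C\setminus\{\pm1\}$ to
\[
  \prod_{j=1}^{2k-2}\lambda_{\eps_j}^{\,n_j},\qquad n_j=2m_j-z_j-1.
\]
\end{prop}

\begin{proof}
We follow $\ell$ from a gap of label $\eps$ through the next window, using Lemma~\ref{lem:signs}~(i), Lemma~\ref{lem:phi}~(i) and \ref{blk:zeta}.

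Suppose that the window is positive. Then $\ell$ goes out in the direction $\eps e^{-i\pi/4}$, turns to the direction $\eps$, runs inside the ray $\eps\cdot(1,\infty)$, and turns to $\eps e^{i\pi/4}$. The next gap has label $\eps$, and the ray has been crossed once counterclockwise.

Suppose that the window is negative. Then $\ell$ goes out in the direction $\eps e^{i\pi/4}$, turns to $\eps i$, and runs inside the imaginary axis. Along the window, $\sqrt u$ has constant argument. For an oval, $w$ has the same sign at both ends. So $\ell$ leaves from the direction $\eps i$ and turns to $-\eps e^{-i\pi/4}$, and the next label is $-\eps$. For a zigzag, $w$ has opposite signs at the ends. So $\ell$ leaves from $-\eps i$ and turns to $\eps e^{-i\pi/4}$, and the next label is $\eps$.

This proves the statement on labels. It also shows that, over $A_j$, the loop starts and ends on the imaginary axis and avoids the ray $-\eps_j\cdot[1,\infty)$. So $A_j$ contributes a power of $\lambda_{\eps_j}$, whose exponent is the signed number of crossings with $\eps_j\cdot(1,\infty)$.

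The positive ovals give $m_j$ crossings. On a gap from a window of sign $\sigma$ to one of sign $\sigma'$, the function $\tau$ runs from $-\sigma\cdot\infty$ to $\sigma'\cdot\infty$. By Lemma~\ref{lem:phi}~(ii), this gives $(\sigma+\sigma')/2$ crossings. The sum of these numbers over the gaps of $A_j$ is $m_j-z_j-1$.
\end{proof}

We give each sector, and each positive oval in it, the label of its gaps. Changing the branch of $\sqrt u$ reverses all labels.

\begin{cor}\label{cor:count}
For one choice of $\sqrt u$, which we fix from now on, the following hold.
\begin{enumerate}
\item The sectors of label $-1$ contain altogether $(k-1)/2$ positive ovals and no zigzag. The winding number of $\ell$ around $-1$ is zero.
\item If $k=3$, the signs of the seven ovals are, in cyclic order,
\[
  -,\ +,\ -,\ +,\ -,\ +,\ -,
\]
and the fourth oval in this list has label $-1$.
\end{enumerate}
\end{cor}

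\begin{proof}
Let $M_\eps$ and $Z_\eps$ be the total numbers of positive ovals and of zigzags in the $k-1$ sectors of label $\eps$. By Proposition~\ref{prop:word}, the winding number of $\ell$ around $\eps$ is
\[
  2M_\eps-Z_\eps-(k-1).
\]
It is nonnegative by the argument principle. So $M_\eps\ge(k-1)/2$ for both labels, while $M_++M_-=k$ by Lemma~\ref{lem:signs}~(ii). Choose $\sqrt u$ so that $M_-=(k-1)/2$. Then $Z_-=0$ and the winding number around $-1$ vanishes. This is (i).

Let $k=3$. We can number the sectors so that $A_2$ and $A_4$ have label $-1$, with $m_2=1$ and $m_4=0$. Then $\ell$ represents the conjugacy class of
\[
  \lambda_+^{n_1}\cdot\lambda_-\lambda_+^{n_3}\lambda_-^{-1}.
\]
On the other hand, $\zeta$ is holomorphic and, by (i), omits the value $-1$. So this element is a product of conjugates of positive powers of $\lambda_+$, one for each solution of $\zeta=1$.

The normal closure of $\lambda_+$ is freely generated by the elements $\lambda_-^r\lambda_+\lambda_-^{-r}$ with $r\in\Z$. In its abelianization, every conjugate of $\lambda_+$ becomes one of these generators. It follows that $n_1\ge0$ and $n_3\ge0$. Hence $m_1,m_3\ge1$, and so $m_1=m_3=1$. This is (ii).
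\end{proof}

\subsection{An omitted domain}

\begin{lemma}\label{lem:omit}
The function $\zeta$ takes no value in $(-\Omega)\setminus E$, either in the interior of $\Delta^+$ or on its boundary.
\end{lemma}

\begin{proof}
Apart from arcs of very large modulus, $\ell$ lies in $\pm\varphi(\R)\cup\R\cup i\R$. So it misses $-(\Omega\setminus\R)$. This set has two components, each with $-1$ in its closure, and $\ell$ misses $-1$. By Corollary~\ref{cor:count}~(i), the winding number of $\ell$ is zero around every point of $-(\Omega\setminus\R)$.

Outside $E$, the loops $\ell$ and $\zeta\circ\gamma$ have the same winding numbers. By the argument principle, the image of the interior of $\Delta^+$ contains no nonreal point of $(-\Omega)\setminus E$. That image is open, so it misses all of $(-\Omega)\setminus E$. Since the latter set is open too, the statement extends to the boundary by continuity.
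\end{proof}

\begin{prop}\label{prop:modulus}
Let $g$ be maximal and close enough to $f_{a,b}$.
\begin{enumerate}
\item If the outer interval is a gap of label $-1$ between two windows of opposite signs, then $a\le0$.
\item Suppose that $c_1<c_2<c_3$ are real. If the outer interval is a positive oval of label $-1$, formed by the roots near $c_2x^k$ and $c_3x^k$, then $c_3-c_2\le c_2-c_1$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), suppose that $a>0$. The last formula in \eqref{eq:gap}, applied to $f_{a,b}$ at $x=1$, gives $|\tau_\infty|<1/\sqrt3$. Choose nondegenerate closed intervals
\[
  I_-\subset(-1/\sqrt3,\tau_\infty),\qquad I_+\subset(\tau_\infty,1/\sqrt3),
\]
and take $E$ so small that it misses $-\varphi(I_-\cup I_+)$.

By Lemma~\ref{lem:signs}~(i), $\tau$ has the same infinite limit at both ends of the outer gap. If this limit is $+\infty$, then $\tau$ crosses $I_+$ upwards between $x=-1$ and the first window. If it is $-\infty$, then $\tau$ crosses $I_-$ upwards between the last window and $x=1$. In both cases the gap contains a point $x_1$ with $\tau(x_1)\in I_-\cup I_+$ and $\tau'(x_1)>0$.

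Since $w(x_1)$ is a simple root, $\zeta$ extends holomorphically across $x_1$. By \eqref{eq:phi} it is conformal there, and it maps the real axis along the boundary of $-\Omega$ in the counterclockwise direction. So it maps points slightly above $x_1$ into $(-\Omega)\setminus E$. This contradicts Lemma~\ref{lem:omit}.

For (ii), note that $w$ is near $c_3x^k$ on the large semicircle, since the oval is positive. Thus $|\zeta_\infty|$ is given by \eqref{eq:positive} with $d_1=c_3-c_2$ and $d_2=c_3-c_1$. Suppose that $c_3-c_2>c_2-c_1$. Then $1<d_2/d_1<2$, and so $1<|\zeta_\infty|<3/(2\sqrt2)$. Hence $\zeta_\infty\in-\Omega$, and we can take $E\subset-\Omega$. Along the outer oval, $\zeta$ travels from infinity into $E$. It must then meet $(-\Omega)\setminus E$, which again contradicts Lemma~\ref{lem:omit}.
\end{proof}

\section{Polynomial smoothings}\label{s:poly}

\subsection{Moving the point at infinity}

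\begin{block}\label{blk:poly}
Let $\mathcal P_k$ be the set of real polynomials $g=y^3+p(x)y+q(x)$ with $\deg p\le2k$ and $\deg q\le3k$, whose discriminant has $6k$ distinct zeros in $\C$. Let $a$ and $b$ be the coefficients of $x^{2k}$ in $p$ and of $x^{3k}$ in $q$. Then
\[
  t^{3k}g(x/t,y/t^k)
\]
is a smoothing of $f_{a,b}$, and its real part has the same topology as the real affine curve $g=0$.

If $x_0\in\R$ and $\delta(x_0)\ne0$, then
\[
  g^{x_0}=x^{3k}g\bigl(x_0-1/x,\ y/x^k\bigr)
\]
is again in $\mathcal P_k$, and it gives a smoothing of $f_{p(x_0),q(x_0)}$. The substitution is a real isomorphism of the compactified curves, and it preserves the upper half-plane. So it preserves the cyclic sequence of gaps and windows. The interval containing $x_0$ becomes the outer one.

If $g$ is maximal, the substitution replaces $w$ by $x^kw(x_0-1/x)$ and $u$ by $x^{2k}u(x_0-1/x)$. So it preserves the signs of the ovals. By Corollary~\ref{cor:count}~(i) the signs determine the labels, and these are preserved too. Finally, if $x_0$ lies to the right of all windows, then the new windows lie in $x>0$, and so $\alpha$ and $\beta$ do not change.
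\end{block}

\subsection{An example with seven ovals}

\begin{lemma}\label{lem:pieces}
There are real polynomials $g_6=y^3+p_6y+q_6$ and $g_8=y^3+p_8y+q_8$, whose discriminants have only simple zeros, with the following properties.
\begin{enumerate}
\item We have $\deg p_6\le2$, the polynomial $q_6$ is monic of degree $4$, and $g_6$ has three ovals with positive double roots.
\item We have $\deg p_8\le3$, the polynomial $q_8$ is monic of degree $5$, and $g_8$ has four ovals with negative double roots.
\end{enumerate}
\end{lemma}

\begin{proof}
The discriminant of $y^3-3Py+2Q$ is $108(Q^2-P^3)$. In a region where $P$ and $Q$ are positive, the windows are the intervals on which $Q<P^{3/2}$, and they are ovals with positive double roots.

For (i), take $P=1+x^2$. Let $Q$ be the even quartic that agrees with
\[
  P^{3/2}=1+\tfrac32x^2+\tfrac38x^4-\tfrac1{16}x^6+\cdots
\]
at three distinct small positive points $x_1,x_2,x_3$. Near the origin, $Q-P^{3/2}$ is $\prod_i(x^2-x_i^2)$ times a function close to $1/16$. This gives three ovals. The leading coefficient of $Q$ is close to $3/8$.

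For (ii), start with
\[
  P=1+6x+15x^2+12x^3,\qquad 2Q=2+18x+72x^2+144x^3+135x^4+27x^5.
\]
One checks that
\[
  4(Q^2-P^3)=27x^8(3+14x+27x^2).
\]
So $Q-P^{3/2}$ vanishes to order eight at the origin, with positive leading coefficient. We now vary the six coefficients of $Q$ and the coefficients of $x^2$ and $x^3$ in $P$. Since
\[
  \sqrt P=1+3x+3x^2-3x^3+\tfrac92x^4-\tfrac92x^5+\cdots,
\]
the series $1,x,\ldots,x^5,\ x^2\sqrt P,\ x^3\sqrt P$ form a basis modulo $x^8$. Hence the eight parameters map submersively to the coefficients of the Weierstrass polynomial of $Q-P^{3/2}$. We can therefore give this function eight simple real zeros near the origin, and we obtain four ovals. Replacing $g(x,y)$ by $-g(-x,-y)$ makes their double roots negative and keeps the coefficient of $x^5$ positive.

In both cases, we finish by rescaling $x$ to make $q$ monic, and by perturbing slightly to make all zeros of the discriminant simple.
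\end{proof}

We glue these two pieces into Pham's curve $y^3+x^4(x+1)^5=0$.

\begin{prop}\label{prop:example}
There is a family $G_s=y^3+\tilde p_sy+\tilde q_s$, polynomial in $s$, with $\deg\tilde p_s\le6$ and $\tilde q_s$ monic of degree $9$, such that $G_0=y^3+x^4(x+1)^5$. For small $s>0$ it lies in $\mathcal P_3$ and has $(\alpha,\beta)=(3,4)$.
\end{prop}

\begin{proof}
By the Chinese remainder theorem, we can define $\tilde p_s$ and $\tilde q_s$ by
\begin{align*}
  \tilde p_s&\equiv s^{8}p_6(x/s^3)\pmod{x^3},&
  \tilde p_s&\equiv s^{10}p_8\bigl((x+1)/s^3\bigr)\pmod{(x+1)^4},\\
  \tilde q_s&\equiv s^{12}q_6(x/s^3)\pmod{x^4},&
  \tilde q_s&\equiv s^{15}q_8\bigl((x+1)/s^3\bigr)\pmod{(x+1)^5}.
\end{align*}
All four remainders are polynomials in $s$ that vanish at $s=0$. So $G_0$ is as stated. As $s\to0$, we have
\[
  s^{-12}G_s(s^3x,s^4y)\to g_6,\qquad s^{-15}G_s(-1+s^3x,s^5y)\to g_8.
\]
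For small $s>0$, the discriminant of $G_s$ therefore has eight simple zeros near $0$ and ten near $-1$. These are all of its zeros. The ovals of $g_6$ and $g_8$ persist, with the same signs of their double roots. The compactified curve has genus seven, so by Harnack's bound there are no other ovals.
\end{proof}

\section{Dependence on the modulus}\label{s:main}

\subsection{One real branch}

\begin{thm}\label{thm:A}
Let $4a^3+27b^2>0$. The germ $y^3+ax^6y+bx^9$ has a smoothing with four ovals on one side of the arc and three on the other if and only if $a\le0$.

In particular, there are real plane curve singularities that are equivalent under a homeomorphism of $(\C^2,0)$ commuting with conjugation, and that have different sets of types of smoothings.
\end{thm}

\begin{proof}
Here $k=3$, and the outer interval is a gap.

\paragraph{Necessity.}
A smoothing of type $\{3,4\}$ is maximal. Suppose that its outer gap comes after the first $j$ ovals in the list of Corollary~\ref{cor:count}~(ii), where $0\le j\le6$. From left to right, the signs of the ovals alternate along the first $7-j$ terms and along the last $j$ terms. If $j>0$, they repeat where these two blocks meet. By Lemma~\ref{lem:signs}~(iii),
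\[
  |\alpha-\beta|=|7-2j|.
\]
So $j$ is $3$ or $4$, and the outer gap lies in the sector of the fourth oval. This sector has label $-1$, and it contains one positive oval and no zigzag. Hence the outer gap lies between windows of opposite signs. Proposition~\ref{prop:modulus}~(i) gives $a\le0$.

\paragraph{Sufficiency.}
The substitution $x\mapsto rx$, with $r\in\R\setminus\{0\}$, replaces $(a,b)$ by $(r^6a,r^9b)$. For $a\le0$, the germ is therefore determined up to isomorphism by
\[
  J(a,b)=\frac{4a^3}{4a^3+27b^2}\in(-\infty,0].
\]
The family $s^9G_s(x/s,y/s^3)$, with $G_s$ as in Proposition~\ref{prop:example}, is a smoothing of $y^3+x^9$ of the required type. This settles the value $J=0$.

Let $J_0<0$, and let $x_0$ vary to the right of the last window of $G_s$. As $x_0\to+\infty$, the value $J(\tilde p_s(x_0),\tilde q_s(x_0))$ has a limit, and this limit tends to $0$ with $s$. Fix a small $s>0$ for which the limit exceeds $J_0$. As $x_0$ approaches the last window, the discriminant tends to $0$ from above and $\tilde p_s$ has a negative limit. So the value tends to $-\infty$, and it equals $J_0$ for some $x_0$. By \ref{blk:poly}, the polynomial $G_s^{x_0}$ gives a smoothing of type $\{3,4\}$ of a germ with $J=J_0$.

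The last assertion of the theorem follows from Lemma~\ref{lem:equiv}.
\end{proof}

\subsection{Three real branches}

\begin{definition}
Let $c_1<c_2<c_3$ be real, and let $C_i$ be the branch $y=c_ix^k$. A smoothing of $C_1\cup C_2\cup C_3$ is \emph{capped} if one of its arcs joins the ends of $C_2$ and $C_3$ in $x>0$, and another joins their ends in $x<0$. The third arc then joins the two ends of $C_1$. We denote by $\alpha$ and $\beta$ the numbers of ovals on its two sides.
\end{definition}

\begin{thm}\label{thm:B}
Let $k\ge3$ be odd, and set $\rho=(c_3-c_2)/(c_2-c_1)$.
\begin{enumerate}
\item If $\rho>1$, then every capped smoothing with $3k-3$ ovals satisfies
\[
  \alpha-\beta\not\equiv2k+2\pmod 8.
\]
\item If $\rho$ is small enough, then there is a capped smoothing with $3k-3$ ovals and $\alpha-\beta\equiv2k+2\pmod8$.
\end{enumerate}
\end{thm}

\begin{proof}
The substitutions $y\mapsto ry+r'x^k$ with $r>0$ show that only $\rho$ matters, and that we may assume $c_1+c_2+c_3=0$. A smoothing is capped exactly when its outer interval is an oval formed by the roots near $c_2x^k$ and $c_3x^k$. If it has $3k-3$ inner ovals, it is maximal. Note that $2k+2$ is divisible by $4$, so its class modulo $8$ is unchanged by a change of sign.

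We claim that $\alpha-\beta\equiv2k+2\pmod8$ if and only if the outer oval is positive and has label $-1$. Let $i_1<i_2<\cdots$ be the positions of the positive ovals among the inner ones. Since $3k-3$ is even, Lemma~\ref{lem:signs}~(iii) gives
\[
  \pm(\alpha-\beta)=2\sum_j(-1)^{i_j}.
\]
If the outer oval is negative, this sum has $k$ terms. Then $\alpha-\beta\equiv2\pmod4$, and the congruence fails.

Suppose that the outer oval is positive, with label $\eps$. Then the sum has $k-1$ terms. Set $e_j=(-1)^{i_j-j}$. The $j$-th positive inner oval is preceded by $i_j-j$ negative ones, so its label is $\eps e_j$. By Corollary~\ref{cor:count}~(i), the labels of all positive ovals add up to $1$. Hence $\sum_je_j=\eps-1$, and
\[
  \sum_j(-1)^{i_j}=\sum_je_j-2\sum_{j\text{ odd}}e_j\equiv(\eps-1)-(k-1)\pmod4.
\]
Thus $\pm(\alpha-\beta)\equiv2(k-\eps)\pmod8$, which proves the claim.

Part (i) now follows from Proposition~\ref{prop:modulus}~(ii).

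For (ii), we use the known fact that the Hirzebruch surface $\Sigma_k$ contains a nonsingular real trigonal curve, disjoint from the exceptional section, with $3k-1$ real components \cite{DIK}. After a small perturbation, it is given by a maximal $g\in\mathcal P_k$. For $k=3$ one can take $G_s$.

By Corollary~\ref{cor:count}~(i), $g$ has a positive oval of label $-1$. Replacing $g(x,y)$ by $-g(x,-y)$ if needed, we may assume that, near one of its ends, this oval is formed by the two upper roots. For $x_0$ in the oval and near that end, $g^{x_0}$ gives a capped smoothing with $3k-3$ ovals. By \ref{blk:poly} and the claim, it satisfies $\alpha-\beta\equiv2k+2\pmod8$. The numbers $c_1,c_2,c_3$ of the smoothed germ are the roots of $g(x_0,y)$. As $x_0$ approaches the end of the oval, $\rho$ tends continuously to $0$. So every small value of $\rho$ is attained.
\end{proof}

\subsection{Higher dimensions}

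Smoothings of a real isolated hypersurface singularity are defined as for curves. We call their real parts \emph{real Milnor fibers}.

\begin{cor}
Let $n\ge2$. Let $M$ be the disjoint union of four $n$-spheres and of the connected sum of three copies of $S^1\times S^{n-1}$ with an open ball removed. In the $\mu$-constant family
\[
  y^3+ax^6y+bx^9+v_1^2+\cdots+v_{n-1}^2,\qquad 4a^3+27b^2>0,
\]
a germ has a real Milnor fiber diffeomorphic to $M$ if and only if $a\le0$.
\end{cor}

\begin{proof}
By the Morse lemma with parameters, every smoothing is equivalent to one of the form $g(x,y)+v_1^2+\cdots+v_{n-1}^2$, where $g$ is a smoothing of the plane curve. Its real part projects onto $\{g\le0\}$, with fiber $S^{n-2}$ over $\{g<0\}$ and a point over $\{g=0\}$.

The set $\{g\le0\}$ consists of $\alpha$ disks and of the region below the long arc, which has $\beta$ holes. So the real Milnor fiber consists of $\alpha$ spheres and of the connected sum of $\beta$ copies of $S^1\times S^{n-1}$ with a ball removed. It is diffeomorphic to $M$ exactly when $(\alpha,\beta)=(4,3)$. The symmetry $g(x,y)\mapsto-g(-x,-y)$ preserves the plane germ and exchanges $\alpha$ and $\beta$. So the statement follows from Theorem~\ref{thm:A}.
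\end{proof}

\begin{thebibliography}{KOS99}

\bibitem[DIK08]{DIK} A.~Degtyarev, I.~Itenberg and V.~Kharlamov. On deformation types of real elliptic surfaces. \emph{Amer. J. Math.} 130 (2008), 1561--1627.

\bibitem[DIZ14]{DIZ} A.~Degtyarev, I.~Itenberg and V.~Zvonilov. Real trigonal curves and real elliptic surfaces of type~I. \emph{J. Reine Angew. Math.} 686 (2014), 221--246.

\bibitem[Fie83]{Fi} T.~Fiedler. Pencils of lines and the topology of real algebraic curves. \emph{Math. USSR Izv.} 21 (1983), 161--170.

\bibitem[KOS99]{KOS} V.~Kharlamov, S.~Orevkov and E.~Shustin. Singularity which has no $M$-smoothing. In \emph{The Arnoldfest}, Fields Inst. Commun. 24, Amer. Math. Soc., 1999, 273--309.

\bibitem[Ore03]{Or} S.~Orevkov. Riemann existence theorem and construction of real algebraic curves. \emph{Ann. Fac. Sci. Toulouse Math.} (6) 12 (2003), 517--531.

\bibitem[Pha70]{Ph} F.~Pham. Remarque sur l'\'equisingularit\'e universelle. Preprint, Universit\'e de Nice, 1970.

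\bibitem[Ris87]{Ri} J.-J.~Risler. Un analogue local du th\'eor\`eme de Harnack. \emph{Invent. Math.} 89 (1987), 119--137.

\bibitem[Rok78]{Ro} V.~A.~Rokhlin. Complex topological characteristics of real algebraic curves. \emph{Russian Math. Surveys} 33 (1978), no.~5, 85--98.

\bibitem[Vir90]{Vi} O.~Ya.~Viro. Real algebraic plane curves: constructions with controlled topology. \emph{Leningrad Math. J.} 1 (1990), 1059--1134.

\end{thebibliography}

\end{document}
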